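# An explicit homotopy for the Casselman–Osborne theorem for rational Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wong proved a Casselman–Osborne theorem for rational Cherednik algebras by establishing Vogan's conjecture for the half-Dirac operators. We give a short proof of both results, for all parameters and all modules, using only the PBW theorem. The relevant complex is the weight-zero part of a tensor product of two subcomplexes, one of which is a Koszul complex. This gives an explicit contracting homotopy and a closed formula for Vogan's morphism.

## 1. Previous work and what is new

The theorem of Casselman and Osborne [CO] describes how the centre of an enveloping algebra acts on nilpotent Lie algebra cohomology. Vogan's conjecture is its analogue for Dirac cohomology. It was proved by Huang and Pandžić [HP]. Barbasch, Ciubotaru and Trapa [BCT] extended it to graded affine Hecke algebras, and Ciubotaru [C] to symplectic reflection algebras.

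Huang and Wong proved Vogan's conjecture for the half-Dirac operators of a rational Cherednik algebra [HW, Theorem 3.2]. From it they deduced their main result, a Casselman–Osborne theorem [HW, Theorem A; Theorems 3.6 and 3.7]. Their proof, the only one I know of, follows the method of [HP]. It filters the algebra, passes to the associated graded algebra, separates a cocycle into its group components, applies Koszul exactness to each, and lifts the result by induction on the filtration. For later applications of these operators, see [CDM] and [Gr].

**The new observation is that no degeneration is needed.** The Koszul complex is already a tensor factor before passing to the associated graded algebra. The reason is that a reflection acts trivially modulo its coroot. The filtration, the graded version of the theorem and the induction are all replaced by one identity,

$$\delta K+K\delta=1-\pi,$$

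with explicit operators $K$ and $\pi$. The complete proof is in Section 3. It also removes the restriction to $W$-invariant elements, and it identifies both of Vogan's morphisms with a single constant-term map (Section 4).

Several ingredients have precedents. The Koszul complex and the diagonal copy of the group occur in [HW], at the graded level. De Boer and Tjin [dBT] split the BRST complex of a $W$-algebra into a tensor product in a similar way. Alekseev and Meinrenken [AM] use homotopies and Harish-Chandra projections for quadratic Lie algebras.

For completeness, Section 5 proves the two companion results, Theorems B and C of [HW]. No result of [HW] is used anywhere in our proofs.

## 2. Definitions and statement

### The algebras

Let $W\subset GL(\mathfrak h)$ be a finite complex reflection group, with $\dim\mathfrak h=n$. Throughout, $x\in\mathfrak h^*$ and $y\in\mathfrak h$, and $(x_i)$, $(y_i)$ are dual bases. For each reflection $s$, choose $\alpha_s\in(s-1)\mathfrak h^*$ and $\alpha_s^\vee\in(s-1)\mathfrak h$ with $\langle\alpha_s^\vee,\alpha_s\rangle=1$.

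Fix $t\in\mathbb C$ and a conjugation-invariant function $c$ on the reflections. The rational Cherednik algebra $\mathbf H$ is the quotient of $T(\mathfrak h\oplus\mathfrak h^*)\rtimes W$ by the relations $[x,x']=[y,y']=0$ and

$$[y,x]=t\langle y,x\rangle-\sum_s c(s)\langle y,\alpha_s\rangle\langle\alpha_s^\vee,x\rangle\,s. \tag{1}$$

We use one result about $\mathbf H$.

**PBW theorem** [EG, Theorem 1.3]. *Multiplication $\operatorname{Sym}\mathfrak h^*\otimes\operatorname{Sym}\mathfrak h\otimes\mathbb CW\to\mathbf H$ is bijective. The same holds with the first two factors interchanged.*

Let $S=\bigwedge\mathfrak h$. On $S$, let $\eta_y$ be exterior multiplication by $y$, let $\xi_x$ be contraction with $x$, and let $w_S$ be the natural action of $w\in W$. The $\xi$'s anticommute, the $\eta$'s anticommute, and

$$\xi_x\eta_y+\eta_y\xi_x=\langle y,x\rangle .$$

These operators identify $C=\operatorname{End}S$ with the Clifford algebra of $\mathfrak h\oplus\mathfrak h^*$. As a vector space, $C$ is the tensor product of the exterior algebras on the $\xi$'s and on the $\eta$'s, in either order.

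Put $E=\mathbf H\otimes C$, and regard $\mathbf H$ and $C$ as commuting subalgebras. Let $\epsilon$ be the parity automorphism, which fixes $\mathbf H$ and negates all $\xi_x$ and $\eta_y$. Give $y,\eta_y$ weight $1$, give $x,\xi_x$ weight $-1$, and give $W$ weight $0$. Let $A\subset E$ be the subalgebra of weight zero. Set

$$\hat w=w\otimes w_S,\qquad G=\operatorname{span}\{\hat w:w\in W\}\subset A .$$

Then $G\cong\mathbb CW$. Conjugation by $\hat w$ acts on $x,y,\xi_x,\eta_y$ through the natural action of $w$. Write $A^W$ for the invariants in $A$, and $Z(G)=G^W$ for the centre of $G$.

### The differentials

The half-Dirac elements are

$$d=\sum_i x_i\,\eta_{y_i},\qquad \partial=\sum_i y_i\,\xi_{x_i}.$$

They are odd, lie in $A^W$, and square to zero. For any $\mathbf H$-module $M$, they act on $M\otimes S$ as the standard Koszul differentials. Thus

$$H(M\otimes S,d)=H^\bullet(\mathfrak h^*,M),\qquad H(M\otimes S,\partial)=H_\bullet(\mathfrak h,M),$$

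with $w\in W$ acting by $\hat w$.

For $q\in\{d,\partial\}$, define $\delta_q(a)=qa-\epsilon(a)q$ on $E$. This operator preserves weight and commutes with conjugation by $W$. It satisfies

$$\delta_q^2=0,\qquad \delta_q(ab)=\delta_q(a)b+\epsilon(a)\delta_q(b).$$

If $\delta_qz=0$, then $qz=\epsilon(z)q$ and $zq=q\epsilon(z)$. Hence $z$ acts on $H(M\otimes S,q)$.

**Theorem 1.** *Let $t,c$ be arbitrary, let $q\in\{d,\partial\}$, and put $\delta=\delta_q$.*

**(a)** *There are decompositions*

$$\ker(\delta|_A)=G\oplus\delta(A),\qquad \ker(\delta|_{A^W})=Z(G)\oplus\delta(A^W).$$

**(b)** *The resulting projection $\zeta_q:\ker(\delta|_A)\to G$ is an algebra homomorphism. For every $\mathbf H$-module $M$, each $z\in\ker(\delta|_A)$ acts on $H(M\otimes S,q)$ as $\zeta_q(z)$.*

**(c)** *Let $\mathcal B\subset\ker(\delta|_{A^W})$ be a subalgebra. Suppose that $H(M\otimes S,q)$ contains an irreducible $W$-module $\sigma$ on which $\mathcal B$ acts by a character $\beta$. Then*

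$$\beta=\omega_\sigma\circ\zeta_q|_{\mathcal B},$$

*where $\omega_\sigma:Z(G)\to\mathbb C$ is the central character of $\sigma$.*

### Comparison with the notation of [HW]

The Clifford generators of [HW] are $\eta_y$ and $-2\xi_x$. Their half-Dirac operators are therefore $D_x=d$ and $D_y=-2\partial$. The factor $-2$ does not change kernels or images.

Their double cover $\widetilde W\subset C^\times$ is generated by the elements $\pm\mu_s$, where

$$\mu_s=\lambda_s^{1/2}-(\lambda_s^{1/2}-\lambda_s^{-1/2})\,\xi_{\alpha_s}\eta_{\alpha_s^\vee},\qquad \lambda_s=\det\nolimits_{\mathfrak h}s .$$

Evaluating on $\bigwedge\ker\alpha_s$ and on $\alpha_s^\vee\wedge\bigwedge\ker\alpha_s$ gives $\mu_s=\lambda_s^{-1/2}s_S$. So each lift $\tilde w$ of $w$ equals $\chi(\tilde w)w_S$, for a character $\chi$ with $\chi^2=\det_{\mathfrak h^*}$. Their diagonal map is

$$\Delta(\tilde w)=w\otimes\tilde w=\chi(\tilde w)\,\hat w .$$

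It follows that $A^{\widetilde W}=A^W$ and, by averaging, that $\Delta(\mathbb C[\widetilde W]^{\widetilde W})=Z(G)$. The $G$-module $\sigma$ pulls back along $\Delta$ to $\sigma\otimes\chi$.

Thus the second equality in (a) is [HW, Theorem 3.2]. The conclusion of (c) is their equation $\zeta_q^*(\sigma\otimes\chi)=\beta$, and (b) and (c) contain [HW, Theorems 3.6, 3.7 and A].

## 3. Proof of Theorem 1

We first take $q=d$.

**Step 1. Factor the algebra.** Let $X\subset E$ be the subalgebra generated by all $x$ and $\xi_x$. Let $Y$ be the subalgebra generated by all $y$ and $\eta_y$. Each is a polynomial algebra tensored with an exterior algebra. Write $X_m$ and $Y_m$ for their parts of total degree $m$.

By PBW, multiplication $X\otimes Y\otimes\mathbb CW\to E$ is bijective. The space $XY=(\operatorname{Sym}\mathfrak h^*\cdot\operatorname{Sym}\mathfrak h)\otimes C$ is unchanged by right multiplication by the unit $w_S\in C$. So $XY\hat w=XYw$, and multiplication $X\otimes Y\otimes G\to E$ is bijective too. Taking weight zero gives

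$$A=\bigoplus_{m\ge0}A_m,\qquad A_m=X_mY_mG\cong X_m\otimes Y_mG,\qquad A_0=G. \tag{2}$$

Let $\pi:A\to G$ be the projection onto $A_0$.

**Step 2. Both factors are subcomplexes.** The Clifford relations and (1) give

$$\delta\xi_x=x,\qquad \delta x=\delta\eta_y=\delta\hat w=0,$$

$$\delta y=\sum_i[x_i,y]\,\eta_{y_i}=-t\eta_y+\sum_sc(s)\langle y,\alpha_s\rangle\,\eta_{\alpha_s^\vee}\,s .$$

A reflection $s$ acts trivially on $\mathfrak h/\mathbb C\alpha_s^\vee$. Therefore $\alpha_s^\vee\wedge s_S(\omega)=\alpha_s^\vee\wedge\omega$ for all $\omega\in S$, and so

$$\eta_{\alpha_s^\vee}\,s=\eta_{\alpha_s^\vee}\,\hat s. \tag{3}$$

Hence $\delta y\in YG$. The space $YG$ is a subalgebra, because each $\hat w$ normalizes $Y$. By the Leibniz rule, $\delta$ preserves both $X$ and $YG$. Since it preserves weight, it preserves $X_m$, $Y_mG$ and $A_m$.

**Step 3. Contract the first factor.** Let $k$ be the de Rham differential of $X$, that is, the odd derivation with $k(x)=\xi_x$ and $k(\xi_x)=0$. The even derivation $\delta k+k\delta$ fixes the generators of $X$, so it is multiplication by $m$ on $X_m$.

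Using (2), define $K:A\to A$ by $K|_G=0$ and

$$K(uv)=\tfrac1m\,k(u)\,v\qquad(u\in X_m,\ v\in Y_mG,\ m\ge1).$$

By Step 2, and because $k\epsilon=-\epsilon k$,

$$m(\delta K+K\delta)(uv)=(\delta k+k\delta)(u)\,v+(\epsilon k+k\epsilon)(u)\,\delta v=m\,uv .$$

Both $\delta$ and $K$ vanish on $G$. Therefore

$$\delta K+K\delta=1-\pi\quad\text{on }A. \tag{4}$$

**Step 4. Conclude.** If $z\in A$ and $\delta z=0$, then (4) gives

$$z=\pi(z)+\delta(Kz). \tag{5}$$

Both $G$ and $\delta(A)$ lie in $\ker\delta$. They intersect trivially, because $\delta(A)\subset\bigoplus_{m\ge1}A_m$. This proves the first equality of (a), and averaging over $W$ gives the second.

By the Leibniz rule, $\delta(A)$ is a two-sided ideal of $\ker(\delta|_A)$. The projection onto the complementary subalgebra $G$ is therefore a homomorphism. An element $\delta a=qa-\epsilon(a)q$ maps $\ker q\subset M\otimes S$ into $\operatorname{im}q$, so it acts as zero on cohomology. This proves (b). Restricting the equality of operators in (b) to $\sigma$ proves (c).

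**The case $q=\partial$.** Interchange the roles of $X$ and $Y$. The formulas in Step 2 become

$$\delta\eta_y=y,\qquad\delta y=\delta\xi_x=\delta\hat w=0,\qquad \delta x=t\xi_x-\sum_sc(s)\langle\alpha_s^\vee,x\rangle\,s\,\xi_{\alpha_s}.$$

The image of $\xi_{\alpha_s}$ lies in $\bigwedge\ker\alpha_s$, which $s_S$ fixes pointwise. So $s\,\xi_{\alpha_s}=\hat s\,\xi_{\alpha_s}\in XG$. This replaces (3), and the rest of the proof is unchanged. ∎

## 4. A formula for Vogan's morphism

Keep the projection $\pi$ defined by (2).

**Proposition 2.** *The map $\pi:A\to G$ is an algebra homomorphism, and both $\zeta_d$ and $\zeta_\partial$ are restrictions of it. If $z\in\mathbf H$ has weight zero and $z\equiv\sum_wz_ww$ modulo $\mathfrak h^*\mathbf H$, with $z_w\in\mathbb C$, then*

$$\pi(z\otimes1)=\sum_w z_w\det\nolimits_{\mathfrak h}(w)^{-1}\,\hat w .$$

*Proof.* Let $X_+$ and $Y_+$ be the parts of positive degree. We have $X_+E=X_+YG$ and $EY_+=XY_+G$. Hence

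$$\ker\pi=A\cap X_+E=A\cap EY_+,$$

which is a two-sided ideal of $A$. It contains $d$ and $\partial$, since both lie in $X_1Y_1$. It therefore contains $\delta_d(A)$ and $\delta_\partial(A)$. This proves the first assertion.

Since $w_S^{-1}$ has weight zero, we can write $w_S^{-1}=a+\sum_i\xi_{x_i}b_i$ with $a\in\mathbb C$ and $b_i\in C$. Applying this to $\bigwedge^n\mathfrak h$ and taking the top-degree component gives $a=\det_{\mathfrak h}(w)^{-1}$. Thus $w=w_S^{-1}\hat w\equiv\det_{\mathfrak h}(w)^{-1}\hat w$ modulo $X_+E$, and the formula follows. ∎

For central $z$ of weight zero, $\sum_wz_ww$ is the familiar element that gives the action of $z$ on Verma modules; see [BR]. On such elements, Vogan's morphism is this Harish-Chandra projection twisted by the determinant. This agrees with the comparisons of central characters in [C, Section 5] and [HW, Section 7].

## 5. The companion theorems

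This section is independent of Sections 3 and 4. Put $N=M\otimes S$ and $D=D_x+D_y$, and let $\widetilde W$ act on $N$ through $\Delta$. The Dirac cohomology of $M$ is

$$H_D(M)=\ker D/(\ker D\cap\operatorname{im}D).$$

Consider the condition

$$N=\ker D^2\oplus\operatorname{im}D^2. \tag{6}$$

It holds whenever $D^2$ acts semisimply.

**Theorem 3** ([HW, Theorem B]). *If (6) holds, then $H_D(M)$ embeds as a $\widetilde W$-module in $H^\bullet(\mathfrak h^*,M)\otimes\chi$ and in $H_\bullet(\mathfrak h,M)\otimes\chi$.*

As in [HW], we take leading terms. Applying this to the image of $D$ as well as its kernel removes their multiplicity count and the finite-dimensionality it requires.

*Proof.* The operator $D^2=D_xD_y+D_yD_x$ preserves exterior degree and commutes with $D_x$, $D_y$ and $\widetilde W$. So $U=\ker D^2$ is graded by exterior degree, and by (6) it is a direct summand of the complex $(N,D_x)$. Moreover $\ker D\subset U$ and $H_D(M)=\ker D/DU$.

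Let $F_p=\bigoplus_{i\le p}U^i$, and let $\operatorname{pr}_p$ be the projection onto $U^p$. For a $\widetilde W$-submodule $L\subset U$, put $L^{\rm top}=\bigoplus_p\operatorname{pr}_p(L\cap F_p)$. For submodules $L'\subset L$, the associated graded module of $L/L'$ is $L^{\rm top}/(L')^{\rm top}$. The filtration is finite, so these two modules are isomorphic by Maschke's theorem.

Since $D_x$ raises exterior degree by one and $D_y$ lowers it by one,

$$D_xU\subset(DU)^{\rm top}\subset(\ker D)^{\rm top}\subset\ker(D_x|_U).$$

Thus $H_D(M)$ is isomorphic to a subquotient of $H(U,D_x)$, and hence of $H(N,D_x)=H^\bullet(\mathfrak h^*,M)\otimes\chi$. By Maschke's theorem it embeds. Reversing the grading gives the statement for $D_y$. ∎

**Theorem 4** ([HW, Theorem C]). *Suppose that $M$ has a positive definite Hermitian form for which $x_i^*=y_i$, for some pair of dual bases, and that (6) holds. Then*

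$$H_D(M)=\ker D=\ker D^2,\qquad N=\ker D\oplus\operatorname{im}D_x\oplus\operatorname{im}D_y,$$

$$\ker D_x=\ker D\oplus\operatorname{im}D_x,\qquad\ker D_y=\ker D\oplus\operatorname{im}D_y .$$

*Consequently $H_D(M)\cong H^\bullet(\mathfrak h^*,M)\otimes\chi\cong H_\bullet(\mathfrak h,M)\otimes\chi$. The hypotheses hold for every unitary module in the sense of [ES], that is, every simple lowest weight module whose contravariant form is positive definite.*

*Proof.* This is the standard Hodge argument, also used in [HW]. Make the basis vectors $y_{i_1}\wedge\dots\wedge y_{i_p}$ of $S$ orthogonal, of squared length $2^p$. Then $\eta_{y_i}^*=2\xi_{x_i}$, so $D_x^*=-D_y$ and

$$-(D^2v,v)=\|D_xv\|^2+\|D_yv\|^2 .$$

Hence $\ker D^2=\ker D=\ker D_x\cap\ker D_y$, and so $\ker D\cap\operatorname{im}D=0$.

The spaces $\ker D$, $\operatorname{im}D_x$ and $\operatorname{im}D_y$ are pairwise orthogonal, and they span $N$ by (6). The space $\ker D_x$ contains the first two and is orthogonal to the third, so it is the sum of the first two. The argument for $\ker D_y$ is symmetric.

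Finally, a simple lowest weight module is graded by weight, with finite-dimensional pieces. The same is then true of $N$. The skew-Hermitian operator $D$ preserves each piece, so it is diagonalizable and (6) holds. ∎

## References

- **[AM]** A. Alekseev and E. Meinrenken, *Lie theory and the Chern–Weil homomorphism*, arXiv:math/0308135.
- **[BCT]** D. Barbasch, D. Ciubotaru and P. Trapa, *Dirac cohomology for graded affine Hecke algebras*, Acta Math. 209 (2012), 197–227.
- **[BR]** C. Bonnafé and R. Rouquier, *Cherednik algebras and Calogero–Moser cells*, arXiv:1708.09764.
- **[C]** D. Ciubotaru, *Dirac cohomology for symplectic reflection algebras*, Selecta Math. 22 (2016), 111–144.
- **[CDM]** D. Ciubotaru and M. De Martino, *Dirac induction for rational Cherednik algebras*, arXiv:1710.06847.
- **[CO]** W. Casselman and M. S. Osborne, *The $\mathfrak n$-cohomology of representations with an infinitesimal character*, Compositio Math. 31 (1975), 219–227.
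- **[dBT]** J. de Boer and T. Tjin, *The relation between quantum W algebras and Lie algebras*, arXiv:hep-th/9302006.
- **[EG]** P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002), 243–348.
- **[ES]** P. Etingof and E. Stoica, *Unitary representations of rational Cherednik algebras*, Represent. Theory 13 (2009), 349–370.
- **[Gr]** S. Griffeth, *Subspace arrangements and Cherednik algebras*, arXiv:1905.08713.
- **[HP]** J.-S. Huang and P. Pandžić, *Dirac cohomology, unitary representations and a proof of a conjecture of Vogan*, J. Amer. Math. Soc. 15 (2002), 185–202.
- **[HW]** J.-S. Huang and K. D. Wong, *A Casselman–Osborne theorem for rational Cherednik algebras*, arXiv:1511.07965.
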